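\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{\it Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{char}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\Ga}{{\mathbf G}_{\rm a}}
\newcommand{\Gm}{{\mathbf G}_{\rm m}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\oC}{\overline C}
\newcommand{\tG}{\widetilde G}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Quotients by infinite dimensional groups]{The structure of quotients by\\ infinite dimensional transformation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popov extended Rosenlicht's theorem on generic geometric quotients to all connected groups of automorphisms of a variety. We prove that in characteristic zero the quotient map is a fibration into unirational varieties followed by a fibration into abelian varieties. In particular, every orbit is a fiber bundle over an abelian variety with unirational fiber. Over an uncountable field of any characteristic, we replace connectedness by a necessary and sufficient condition, and we prove that every generically $2$-transitive variety is unirational.
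\end{abstract}

\maketitle

\subsection*{1. Introduction}
Rosenlicht's theorem on quotients \cite{Ros56} and the structure theorem for algebraic groups together give the following description of a group action.

\begin{thmnonumber}
Let a connected algebraic group $G$ act on an irreducible variety $X$. Then some invariant dense open subset $U$ of $X$ has a geometric quotient $U\to Z$. This quotient can be factored as $U\to W\to Z$, where the fibers of the first map are unirational and those of the second are abelian varieties.
\end{thmnonumber}

Popov \cite[Thm.~3]{Pop14} proved the first assertion for every connected subgroup $G$ of $\Aut(X)$, of finite or infinite dimension. We strengthen his theorem in two ways. First, in characteristic zero the second assertion also holds for all these groups. Secondly, over an uncountable field we determine exactly which abstract subgroups of $\Aut(X)$ have a generic geometric quotient.

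In the classical case, $W$ is the quotient by the largest connected affine subgroup of $G$. This construction is not available in general. Indeed, we shall see that even on a smooth affine variety the identity component of $\Aut(X)$ may have larger orbits than the group generated by all connected algebraic subgroups.

Connected subgroups of $\Aut(X)$ were introduced in \cite{Ram64}. For groups generated by connected algebraic subgroups, the quotient was constructed in \cite{AFKKZ}; unirationality of an open orbit of a group generated by $\Ga$-actions is also proved there.

After \cite{Pop14}, the existence of the quotient was extended in \cite{RUS24} to groups generated by countably many irreducible families of birational maps containing the identity. For arbitrary groups, it was shown in \cite{BGR17} that invariants separate the orbit closures of very general points. These results do not describe the fibers of the quotient as varieties.

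The problem of describing varieties with a transitive automorphism group is posed in \cite[Problem~2]{Arz18}. By \cite{Jel15}, a quasi-affine variety with infinite automorphism group is uniruled. By \cite[Thm.~5]{Pop14}, a generically $2$-transitive variety over an uncountable field is unirational if its automorphism group contains a nontrivial connected algebraic subgroup; it is suggested there that this condition is superfluous.

Recently Perepechko \cite{Per26} proved that, in characteristic zero, the identity component of the automorphism group of an affine variety without $\Ga$-actions is a torus. His method extracts a $\Ga$- or $\Gm$-action from a pole of a curve of automorphisms, and we use a birational form of it. The main difficulty in our setting is that the action so obtained lives on a quotient of $X$ and has to be lifted to $X$. We lift it by applying twice the theorem of Kontsevich and Tschinkel on specialization of birational types \cite{KT19}.

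The definitions are in Section~2 and the statements in Section~3. Throughout, varieties are reduced separated schemes of finite type over an algebraically closed field $k$. The characteristic is arbitrary unless specified. The letter $X$ denotes an irreducible variety, and $K:=k(X)$.

\subsection*{2. Definitions and notation}
We follow \cite{Ram64}, \cite{Pop14}. A family $\{\varphi_t\}_{t\in T}$ in $\Aut(X)$, where $T$ is an irreducible variety, is \emph{algebraic} if $(t,x)\mapsto\varphi_t(x)$ is a morphism, and \emph{unital} if it contains $\id_X$. Products and inverses of algebraic families are algebraic. A subgroup of $\Aut(X)$ is \emph{connected} if it is generated by unital algebraic families. For any subgroup $G$, the unital algebraic families contained in $G$ generate a connected normal subgroup $G^0$.

By a \emph{curve} in $\Aut(X)$ we mean a unital algebraic family parameterized by a smooth curve. Any two points of an irreducible variety lie in the image of a smooth irreducible curve. Hence a connected group is generated by the curves it contains.

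We use the following facts about a connected subgroup $G$ of $\Aut(X)$.
\begin{enumerate}[\rm(F1)]
\item The $G$-orbits are smooth, irreducible and locally closed \cite[Lemma~2]{Ram64}.
\item If $G$ is generated by a collection of unital algebraic families, then some finite product $\{\varphi_t\}_{t\in T}$ of these families and their inverses is \emph{exhaustive}, that is, $G(x)=\{\varphi_t(x)\mid t\in T\}$ for all $x\in X$ \cite[Thm.~1]{Pop14}.
\item The field $K^G$ is algebraically closed in $K$, and the dimension of a general orbit is the transcendence degree of $K$ over $K^G$ \cite[Sects.~3, 5]{Pop14}.
\end{enumerate}

A \emph{geometric quotient} is a surjective open morphism $\rho\colon U\to Z$ whose fibers are the orbits, such that for every open $V\subseteq U$ the map $\rho^*$ identifies $k[\rho(V)]$ with the algebra of regular functions on $V$ constant on the fibers. If $\rho$ is smooth and surjective, then $U\times_ZU$ is reduced. So, by faithfully flat descent, every morphism from $U$ to a variety that is constant on the fibers factors through $\rho$. In particular, a smooth surjective morphism whose fibers are the orbits is a geometric quotient.

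To \emph{shrink} a variety with a group action means to replace it by an invariant dense open subset. An invariant property of general points holds at all points after shrinking.

A \emph{ruling} of $K$ is a subfield $K'\supseteq k$ such that $K=K'(y)$ with $y$ transcendental over $K'$. For a subfield $K_0\supseteq k$, let $R(K/K_0)$ be the intersection of all rulings of $K$ containing $K_0$; if there are none, put $R(K/K_0)=K$. This field is algebraically closed in $K$ and is stable under all $k$-automorphisms of $K$ that preserve $K_0$.

\subsection*{3. Main results}

\begin{theorem}\label{main}
Let $\ch k=0$, let $G$ be a connected subgroup of $\Aut(X)$, and let $Y$ be an irreducible $G$-invariant locally closed subvariety of $X$. Then there are a $G$-invariant dense open subset $U$ of $Y$ and smooth surjective morphisms of smooth irreducible varieties
\[
U\xrightarrow{\ \alpha\ }W\xrightarrow{\ \beta\ }Z
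\]
with the following properties:
\begin{enumerate}[\rm(i)]
\item $\beta\circ\alpha$ is a geometric quotient for $G$;
\item $G$ acts on $W$, the morphism $\alpha$ is equivariant, $\beta$ is proper, and every fiber of $\beta$ is an abelian variety on which $G$ acts transitively by translations;
\item every fiber of $\alpha$ is irreducible and unirational;
\item $k(W)=R\bigl(k(Y)/k(Y)^G\bigr)$.
\end{enumerate}
If $G$ is normal in a subgroup $\tG$ of $\Aut(X)$ preserving $Y$, then $U$ can be taken $\tG$-invariant, with $\alpha$ and $\beta$ equivariant for actions of $\tG$ on $W$ and $Z$.
\end{theorem}

The proof is in Section~8. Property (i) is the theorem of \cite{Pop14}; properties (ii)--(iv) are new.

\begin{theorem}\label{crit}
Let $k$ be uncountable, let $G$ be an arbitrary subgroup of $\Aut(X)$, and let $Y$ be an irreducible $G$-invariant locally closed subvariety of $X$. The following are equivalent:
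\begin{enumerate}[\rm(a)]
\item some $G$-invariant dense open subset of $Y$ has a geometric quotient;
\item the $G$-orbits of the points of some dense open subset of $Y$ are constructible.
\end{enumerate}
If they hold and $\ch k=0$, then the quotient can be chosen in the form $\beta\circ\alpha$, where $\alpha$ and $\beta$ are smooth and surjective, the fibers of $\alpha$ are irreducible and unirational, $\beta$ is proper, and its fibers are finite disjoint unions of abelian varieties.
\end{theorem}

The proof is in Section~9. We turn to applications.

\begin{corollary}\label{orb}
Let $\ch k=0$. The Albanese morphism of every orbit of a connected subgroup of $\Aut(X)$ is surjective and locally trivial in the \'etale topology, and its fiber is irreducible and unirational.
\end{corollary}

\begin{corollary}\label{reg}
Let $\ch k=0$. Suppose that $X$ is not unirational and has no nonconstant rational map to an abelian variety. Then some nonconstant rational function on $X$ is invariant under $\Aut(X)^0$. If $k$ is uncountable, then $\Aut(X)$ has no open orbit.
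\end{corollary}

The proofs are in Section~10. For instance, a rationally connected complex variety whose automorphism group has an open orbit is unirational.

The group $\Aut(X)$ is \emph{generically $2$-transitive} if, for some dense open $X_2\subseteq X$, all ordered pairs of distinct points of $X_2$ lie in one orbit. The next theorem removes the extra condition from \cite[Thm.~5]{Pop14} in every characteristic.

\begin{theorem}\label{two}
If $k$ is uncountable and $\Aut(X)$ is generically $2$-transitive, then $X$ is unirational.
\end{theorem}

The proof is in Section~11. For affine $X$ in characteristic zero, this can also be deduced from \cite{Per26} and \cite{Pop14}.

Finally, the abelian varieties in Theorem~\ref{main} occur even for affine $X$, and the assumption on $k$ in Theorem~\ref{crit} is necessary.

\begin{theorem}\label{sharp}
{\rm(i)} For every abelian variety $A$, there are a smooth irreducible affine variety $X$ and a surjective morphism $X\to A$, with affine spaces as fibers, such that $\Aut(X)^0$ is transitive on $X$, while every connected algebraic subgroup of $\Aut(X)$ preserves each fiber.

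{\rm(ii)} If $k$ is countable, then there is a subgroup of $\Aut(\bA^4)$ all of whose orbits are locally closed, but for which no invariant dense open subset has a geometric quotient.
\end{theorem}

The proof is in Section~12.

\begin{remark}
In Theorem~\ref{main}, ``unirational'' cannot be replaced by ``stably rational'', even for algebraic groups; see \cite[Remark~2]{Pop14}. We do not prove properties (ii)--(iv) in positive characteristic: Section~7 needs $\ch k=0$.
\end{remark}

\subsection*{4. Equivariant models}
The following lemma is proved by gluing translates of a local model; a similar gluing of quotients is used in \cite{CKRS26}.

\begin{lemma}\label{model}
Let $G$ be a subgroup of $\Aut(X)$ and let $L\supseteq k$ be a $G$-stable subfield of $K$ such that the extension $K/L$ is regular. After shrinking $X$, there are a smooth irreducible variety $W$ with an action of $G$ and an equivariant smooth surjective morphism $\alpha\colon X\to W$ with irreducible fibers such that $\alpha^*k(W)=L$. Every algebraic family in $G$ induces an algebraic family in $\Aut(W)$.
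\end{lemma}

\begin{proof}
Choose a smooth affine model $W_0$ of $L$ and an open subset $U_0\subseteq X$ such that $L\subseteq K$ defines a smooth surjective morphism $\alpha_0\colon U_0\to W_0$. By faithful flatness,
\[
\cO_{W_0,\alpha_0(x)}=\cO_{X,x}\cap L\quad\text{for every scheme point $x$ of $U_0$}.
\]
Replace $X$ by $\bigcup_{g\in G}g(U_0)$, which is the union of finitely many translates $g_i(U_0)$. Regard models of $L$ as sets of local subrings of $L$. Two models intersect in an open subset of each. So the union $W$ of the models $g_i(W_0)$ is a smooth integral scheme of finite type, possibly nonseparated. Its points are the rings $\cO_{X,x}\cap L$, $x\in X$. Therefore $G$ acts on $W$, and $\alpha(x):=\cO_{X,x}\cap L$ is an equivariant smooth surjective morphism.

Let $\Delta$ be the diagonal of $W\times W$. The set $\overline\Delta\setminus\Delta$ is invariant under the diagonal action and has dimension less than $\dim W$. Removing the closure of its projection from $W$, and the preimage of this closure from $X$, makes $W$ separated. Since $K/L$ is regular, general fibers of $\alpha$ are irreducible; after shrinking, all are.

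For an algebraic family $\{\varphi_t\}_{t\in T}$ in $G$, the morphism $(t,x)\mapsto\alpha(\varphi_t(x))$ is constant on the fibers of $T\times X\to T\times W$, and so descends to $T\times W$.
\end{proof}

\begin{lemma}\label{quot}
Let $G$ be a connected normal subgroup of a group $\tG\subseteq\Aut(X)$. Some $\tG$-invariant dense open subset of $X$ admits a $\tG$-equivariant smooth surjective morphism to a smooth variety, whose fibers are the $G$-orbits.
\end{lemma}

\begin{proof}
A field is separable over the fixed field of any group of automorphisms \cite[AG~2.4]{Bor91}. By (F3), the extension $K/K^G$ is thus regular. Apply Lemma~\ref{model} to $\tG$ and $L=K^G$. By (F3), after shrinking $X$ and replacing $W$ by its image, all $G$-orbits have the dimension of the fibers. By (F1), each orbit is open in its fiber. The fibers being irreducible, each is a single orbit.
\end{proof}

\subsection*{5. Rulings}
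The next lemma is a relative birational form of \cite[Prop.~5.1]{AFKKZ}. Varieties with many rulings are studied in \cite{BKK13}.

\begin{lemma}\label{unirat}
Let $\alpha\colon X\to W$ be a smooth surjective morphism with irreducible fibers such that $k(W)=R(K/K_0)$ for some $K_0$. Then general fibers of $\alpha$ are unirational.
\end{lemma}

\begin{proof}
A presentation $K=K'(y)$, with $K'$ a ruling containing $K_0$, gives a rational $\Ga$-action $u_s\colon y\mapsto y+s$ with field of invariants $K'$. So $L:=k(W)$ is the fixed field of the group $N$ generated by all these actions. For a finite sequence $u^1,\dots,u^m$ of them, consider the rational map
\begin{equation}\label{spray}
\bA^m\times X\dashrightarrow X\times_WX,\qquad (s,x)\mapsto\bigl(u^1_{s_1}\cdots u^m_{s_m}(x),\,x\bigr).
\end{equation}
It is defined at general points of $\{s\}\times X$ for every $s$. The closure $\Gamma$ of its image is irreducible and can only grow when terms are added to the sequence. Choose the sequence with $\dim\Gamma$ maximal. Then $\Gamma$ contains the graphs of all elements of $N$.

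The variety $X\times_WX$ is irreducible. If it differs from $\Gamma$, then some nonzero element $\sum_{i=1}^r a_i\otimes b_i$ of $K\otimes_LK$ vanishes on $\Gamma$. We may take the $a_i$ linearly independent over $L$. We have $\sum_i g^*(a_i)b_i=0$ for all $g\in N$. By Artin's theorem, used as in \cite[Sect.~8]{Pop14}, there are $g_1,\dots,g_r\in N$ with $\det(g_j^*(a_i))\ne0$. Hence all $b_i$ vanish, a contradiction.

So \eqref{spray} is dominant. For general $x$, it gives a dominant rational map from $\bA^m$ to $\alpha^{-1}(\alpha(x))$.
\end{proof}

\subsection*{6. Curves that do not degenerate}
Let $W$ be a smooth irreducible variety and $\{\varphi_p\}_{p\in C}$ a curve in $\Aut(W)$. Let $\oC$ be the smooth completion of $C$. The automorphism
\[
\Phi\colon C\times W\to C\times W,\qquad (p,w)\mapsto(p,\varphi_p(w)),
\]
is a birational self-map of $\oC\times W$. For $c\in\oC$, let $v_c$ be the valuation of $k(C\times W)$ defined by the divisor $\{c\}\times W$. We say that the curve \emph{degenerates at $c$} if $v_c\circ\Phi^*\ne v_c$.

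The valuation $v_c$ is the only one that is trivial on $k(W)$ and equals ${\rm ord}_c$ on $k(C)$. So the curve degenerates at $c$ if and only if $v_c\circ\Phi^*$ is nontrivial on $k(W)$. If it degenerates nowhere, then $\Phi$ is an \emph{isomorphism in codimension one}: it identifies two open subsets of $\oC\times W$ whose complements have codimension at least two.

\begin{lemma}\label{extend}
If $W$ is quasi-projective and $\Phi$ is an isomorphism in codimension one, then $\Phi$ is an automorphism of $\oC\times W$.
\end{lemma}

\begin{proof}
The argument is of Matsusaka--Mumford type. Let $M$ be an ample line bundle on $W$; denote its pullback to $\oC\times W$ by the same letter. As $\oC\times W$ is smooth, $M':=\Phi^*M$ is a well-defined line bundle on it. Let $B\subset\oC$ be a nonempty affine open subset. We first show that $M'$ is ample on $B\times W$.

Choose $p_0\in C$ with $\varphi_{p_0}=\id_W$. The bundle $M'\otimes M^{-1}$ is trivial on $\{p_0\}\times W$. Hence it is isomorphic to $(\id\times f)^*\mathcal P$, where $f$ is a morphism from $W$ to a component $J$ of the Picard scheme of $\oC$, and $\mathcal P$ is the Poincar\'e bundle on $\oC\times J$ trivial on $\{p_0\}\times J$. Take an ample bundle $\Theta$ on $J$ and $n>0$ such that $M^n\otimes f^*\Theta^{-1}$ is ample on $W$. On each $\{p\}\times J$, the bundle $\Theta\otimes\mathcal P^n$ is algebraically equivalent to $\Theta$, hence ample. So it is ample on $B\times J$. Thus on $B\times W$,
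\[
M'^{\,n}\simeq(M^n\otimes f^*\Theta^{-1})\otimes(\id\times f)^*(\Theta\otimes\mathcal P^n)
\]
is the product of an ample and a semiample bundle, and is ample.

Replacing $M$ by a power, assume that $M$ is very ample on $W$ and $M'$ is very ample on $B\times W$. Since $\Phi$ is an isomorphism in codimension one,
\[
H^0(B\times W,M')=\Phi^*\bigl(k[B]\otimes_kH^0(W,M)\bigr).
\]
Therefore a sufficiently large finite dimensional subspace $V\subseteq H^0(W,M)$ defines an immersion $W\hookrightarrow\bP^r$, while $\Phi^*V$ defines an immersion $\Psi\colon B\times W\hookrightarrow B\times\bP^r$ that agrees with $\Phi$ generically. So $\Psi$ is an open immersion into $B\times\overline W$, where $\overline W$ is the closure of $W$ in $\bP^r$. Its image meets $B\times(\overline W\setminus W)$ in an open subset lying over the finite set $B\setminus C$. Such a subset is empty. Hence $\Phi$ is a morphism $B\times W\to B\times W$. The same applies to $\Phi^{-1}$ and to every $B$.
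\end{proof}

\begin{proposition}\label{abel}
Let $G\subseteq\Aut(W)$ be generated by curves that degenerate nowhere, and let $\beta\colon W\to Z$ be a smooth surjective morphism whose fibers are the $G$-orbits. Then over a dense open subset of $Z$ the morphism $\beta$ is proper, and its fibers are abelian varieties on which $G$ acts by translations.
\end{proposition}

\begin{proof}
By (F2), there is an exhaustive family that is a product of curves degenerating nowhere, with parameter spaces $C_1,\dots,C_m$.

Consider a fiber $W_z$. A general member of the exhaustive family moves a given finite subset of $W_z$ into a given nonempty affine open subset. So every finite subset of $W_z$ lies in an affine open subset. A normal variety with this property is quasi-projective \cite{Ben13}.

For general $z$, each of the $m$ curves induces an isomorphism in codimension one of $\oC_i\times W_z$. By Lemma~\ref{extend}, it extends to an algebraic family in $\Aut(W_z)$ parameterized by $\oC_i$. Thus $W_z$ is an image of $\oC_1\times\dots\times\oC_m$, and is complete.

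Now $\Aut(W_z)^0$ is an algebraic group, and the maps $\oC_i\to\Aut(W_z)^0$ are morphisms \cite{MO67}. Their images generate a closed connected subgroup, which is a finite product of these images and their inverses \cite[Prop.~I.2.2]{Bor91}. This subgroup is therefore an abelian variety. It is transitive on $W_z$, so $W_z$ is an abelian variety as well. By the rigidity lemma, unital algebraic families in $\Aut(W_z)$ consist of translations.

Finally, embed $W$ as a dense open subset in a variety $\overline W$ proper over $Z$. For general $z$, the complete variety $W_z$ is dense in $\overline W_z$, and so equals it.
\end{proof}

\subsection*{7. Curves that degenerate}
In this section $\ch k=0$. Keep the notation of Section~6, and suppose that the curve degenerates at $c$. Put $L:=k(W)$ and $\Omega:=k(C\times C\times W)$. Let $\eta$ be the automorphism of $\Omega$ induced by
\begin{equation}\label{eta}
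(p,q,w)\mapsto\bigl(p,q,\varphi_q^{-1}\varphi_p(w)\bigr).
\end{equation}

The following lemma is a birational version of Perepechko's pole lemma \cite[Lemma~3.4]{Per26}, and the derivation $\delta$ below is the one he uses. We also need to realize the action as a limit of $\varphi_q^{-1}\varphi_p$. Limits of this kind go back to Peterzil and Steinhorn; see \cite{KSY23}.

\begin{lemma}\label{pole}
There is a discrete valuation ring $\mathfrak o$ of $\Omega$, containing $L$ and $\eta(L)$, whose residue field is a simple transcendental extension $L(\sigma)$ of $L$, with the following property. The reduction $u\colon L\to L(\sigma)$ of $\eta|_L$ is the comorphism of a nontrivial rational action $S\times W\dashrightarrow W$, where $S$ is $\Ga$ or $\Gm$ and $k(S)=k(\sigma)$.
\end{lemma}

\begin{proof}
1. Let $t$ be a local parameter at $c$, and let $\cO$ be the valuation ring of $v_c$ in $k(C\times W)$. Its completion is $L[[t]]$. Let $\partial$ be the derivation of $k(C\times W)$ that vanishes on $L$ and has $\partial t=1$. Put
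\[
D:=\Phi^*\circ\partial\circ(\Phi^*)^{-1}.
\]
Then $Dt=1$, and $D$ vanishes on $\Phi^*L$. Since $\cO$ is a localization of a finitely generated $k$-algebra, there is a least integer $m\geqslant0$ with $t^mD(\cO)\subseteq\cO$.

Suppose $m=0$. Write a nonzero $f\in\Phi^*L$ as $t^ef_0$ with $f_0\in\cO^\times$. Then $0=Df/f=e/t+Df_0/f_0$, so $e=0$. Thus $v_c\circ\Phi^*$ is trivial on $L$, contrary to degeneration.

Hence $m\geqslant1$. The derivation $t^mD$ preserves $t\cO$ and induces a derivation $\delta$ of $\cO/t\cO=L$. By minimality of $m$, we have $\delta\ne0$. The identity
\[
t^{m(j+1)}D^{j+1}=(t^mD-jm\,t^{m-1})\circ t^{mj}D^j
\]
shows that $t^{mj}D^j$ preserves $\cO$. It also shows that its reduction modulo $t$ is $\delta^j$ if $m\geqslant2$, and $\delta(\delta-1)\cdots(\delta-j+1)$ if $m=1$.

2. Let $f\in L$ be nonzero. Apply Taylor's formula in the curve variable to $(\Phi^*)^{-1}f$, and substitute $\varphi_p(w)$ for the point of $W$. This gives the expansion of $\eta(f)$ along the diagonal $q=p$:
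\[
\eta(f)=\sum_{j\geqslant0}(D^jf)(p,w)\,\frac{(t(q)-t(p))^j}{j!}.
\]
Write $t=t(p)$ and define $\sigma\in\Omega$ by $t(q)=t+\sigma t^m$. By step~1, the expansion becomes a series $\Sigma_f\in L[[t,\sigma]]$, and
\begin{equation}\label{flow}
\Sigma_f|_{t=0}=
\begin{cases}
\exp(\sigma\delta)f&\text{if }m\geqslant2,\\
\exp\bigl(\log(1+\sigma)\,\delta\bigr)f&\text{if }m=1.
\end{cases}
\end{equation}

The same expansion embeds the ring $P:=\cO_{\oC,c}\otimes_k\cO_{\oC,c}\otimes_kL$ into $L[\sigma][[t]]$. So it embeds its fraction field $\Omega$ into $L(\sigma)((t))$. Put $\mathfrak o:=\Omega\cap L(\sigma)[[t]]$. This is a discrete valuation ring with residue field $L(\sigma)$.

Write $\eta(f)=a/b$ with $a,b\in P$. Then $a=b\,\Sigma_f$ in $L[[t,\sigma]]$, and $\Sigma_f|_{t=0}\ne0$. Comparing the terms of lowest order in $t$, we see that $\eta(f)$ is a unit of $\mathfrak o$ and that \eqref{flow} is the power series expansion of its residue $u(f)\in L(\sigma)$.

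3. The formal flow \eqref{flow} is thus rational in $\sigma$. It is the identity at $\sigma=0$. It satisfies the group law of $\Ga$ in the coordinate $\sigma$ if $m\geqslant2$, and that of $\Gm$ in the coordinate $1+\sigma$ if $m=1$. These identities of power series are identities of rational functions. So $u$ defines a rational action, which is nontrivial because $\delta\ne0$.
\end{proof}

To lift this action, we use the following result. Let $\mathfrak o$ be a discrete valuation ring whose residue field $\kappa$ has characteristic zero. Let $\mathcal X$ be a regular scheme, proper and flat over $\mathfrak o$, with geometrically irreducible generic fiber. Suppose that its special fiber is supported on a simple normal crossings divisor $\bigcup_{i\in I}D_i$, and put $D_J:=\bigcap_{i\in J}D_i$. In the free abelian group on the $\kappa$-birational classes of integral $\kappa$-varieties, consider the element
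\begin{equation}\label{KT}
\sum_{\varnothing\ne J\subseteq I}(-1)^{|J|-1}\bigl[D_J\times\bA^{|J|-1}\bigr],
\end{equation}
where the class of a disjoint union is the sum of the classes of its components.

\begin{thmnonumber}[Kontsevich--Tschinkel {\cite[Thm.~4]{KT19}}]
The element \eqref{KT} depends only on the birational class of the generic fiber of $\mathcal X$ over the fraction field of $\mathfrak o$.
\end{thmnonumber}

It is stated there for complete $\mathfrak o$; the general case follows by completion. If $\mathcal X$ is smooth over $\mathfrak o$, then \eqref{KT} is the class of the special fiber.

\begin{proposition}\label{lift}
Let $\alpha\colon X\to W$ be a dominant morphism such that $K/L$ is regular. Suppose that the curve $\{\varphi_p\}_{p\in C}$ is induced, via $\alpha$, by a curve in $\Aut(X)$. Then the rational action of $S$ on $W$ from Lemma~{\rm\ref{pole}} lifts to a rational action of $S$ on $X$.
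\end{proposition}

\begin{proof}
Let $F$ be a smooth projective $L$-variety with function field $K$. It is geometrically irreducible. We first lift the generic element of $S$, and then the action.

1. The inclusion $L\subseteq\mathfrak o$ and the map $\eta\colon L\to\mathfrak o$ give two smooth projective $\mathfrak o$-schemes, $F\otimes_L\mathfrak o$ and $F\otimes_{L,\eta}\mathfrak o$. Formula \eqref{eta}, applied to the curve in $\Aut(X)$, extends $\eta$ to an automorphism of $k(C\times C\times X)$. Therefore the function fields of both generic fibers are $\Omega$-isomorphic to $k(C\times C\times X)$. By the Kontsevich--Tschinkel theorem, the special fibers are birational:
\begin{equation}\label{bir}
F\otimes_{L,u}L(\sigma)\ \text{ is birational over $L(\sigma)$ to }\ F\otimes_LL(\sigma).
\end{equation}

2. By Weil's theorem \cite{Wei55}, the group $S$ acts regularly on a smooth model $W_1$ of $L$. Let $\overline X$ be a projective model of $K$ and $\pi\colon\overline X\dashrightarrow W_1$ the induced map. Write $S$ multiplicatively, and embed it in $\bP^1$ so that translations extend to $\bP^1$ and fix $\infty$. Let $S$ act on $\bP^1\times W_1\times\overline X$ by
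\[
a\cdot(s,w,x):=(sa^{-1},aw,x).
\]
The closure of the set of points $(s,s^{-1}\pi(x),x)$, with $s\in S$ and $x$ in the domain of $\pi$, is irreducible, $S$-invariant, and projective over $\bP^1\times W_1$. The divisor $E:=\{\infty\}\times W_1$ is $S$-invariant, and $S$ acts on it as on $W_1$.

Apply functorial resolution of singularities \cite[Chap.~3]{Kol07} to this closure. We get a smooth $S$-variety $\mathcal X$ and an equivariant projective morphism $\mathcal X\to\bP^1\times W_1$ such that the preimage of $E$ is supported on a simple normal crossings divisor.

Compute \eqref{KT} for $\mathcal X$ over the local ring of $\bP^1\times W_1$ at the generic point of $E$. This ring contains $L$, has fraction field $L(\sigma)$, and has residue field $L$. By construction, the generic fiber of $\mathcal X$ is birational to the pullback of $F$ under the action map $(s,w)\mapsto sw$, that is, to $F\otimes_{L,u}L(\sigma)$. By \eqref{bir}, it is birational to the generic fiber of the constant family with fiber $F$. Hence the sum \eqref{KT} for $\mathcal X$ equals $[F]$.

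This is an equality in a free abelian group, so $[F]$ occurs among the terms of the sum. Thus $X$ is birational over $W_1=E$ to $V\times\bA^j$ for some $j$, where $V$ dominates $E$ and is an irreducible component of an intersection of components of the preimage of $E$. Since $S$ is connected, it preserves $V$, and $V\to E$ is equivariant. Letting $S$ act trivially on $\bA^j$, we obtain the required lift.
\end{proof}

\subsection*{8. Proof of Theorem \ref{main}}
The restriction of $G$ to $Y$ is a connected subgroup of $\Aut(Y)$, so we may assume $Y=X$. If no group $\tG$ is given, put $\tG=G$. All shrinking is done with respect to $\tG$.

By Lemma~\ref{quot}, we may assume that there is a $\tG$-equivariant smooth surjective morphism $\rho\colon X\to Z$ whose fibers are the $G$-orbits, with $Z$ smooth and $k(Z)=K^G$. Put
\[
L:=R(K/K^G).
\]
This field is $\tG$-stable and algebraically closed in $K$. As $\ch k=0$, the extension $K/L$ is regular. After shrinking $X$ and $Z$, Lemma~\ref{model} gives $\alpha\colon X\to W$ with $k(W)=L$.

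Since $K^G\subseteq L$, the two pullbacks of $\rho$ to the irreducible variety $X\times_WX$ agree generically, hence everywhere. So $\rho=\beta\circ\alpha$ for a morphism $\beta\colon W\to Z$. It is equivariant, smooth and surjective, and its fibers are the $G$-orbits in $W$. This gives (i) and (iv).

We claim that for every curve in $G$, the induced curve in $\Aut(W)$ degenerates nowhere. Otherwise Lemma~\ref{pole} gives a nontrivial rational action of $S=\Ga$ or $\Gm$ on $W$. It fixes the elements of $K^G$, because $\eta$ does. By Proposition~\ref{lift}, it lifts to $X$. For a nontrivial rational action of $\Ga$ or $\Gm$, the field $K$ is a simple transcendental extension of $K^S$, by Rosenlicht's cross-section theorem \cite[Thm.~10]{Ros56}. So $K^S$ is a ruling containing $K^G$, and $L\subseteq K^S$ by the definition of $L$. This contradicts the nontriviality of the action on $W$ and proves the claim.

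Since $G$ is generated by curves, Proposition~\ref{abel} applies to its image in $\Aut(W)$. By Lemma~\ref{unirat}, general fibers of $\alpha$ are unirational. An invariant open subset of $W$ is a union of fibers of $\beta$. So a last shrinking of $W$, together with $X$ and $Z$, gives (ii) and (iii).\quad$\square$

\subsection*{9. Proof of Theorem \ref{crit}}

\begin{lemma}\label{count}
Let $\tG$ be the group of all automorphisms of $X$ that preserve each member of a given collection of closed subsets. Then $\tG/\tG^0$ is at most countable.
\end{lemma}

\begin{proof}
Write $X=X_0\otimes_{k_0}k$, where $k_0$ is a countable algebraically closed subfield of $k$. Every $g\in\Aut(X)$ comes from a $B$-automorphism of $X_0\otimes_{k_0}B$, for some finitely generated $k_0$-subalgebra $B$ of $k$. This automorphism defines an algebraic family containing $g$, parameterized by $\Spec(B\otimes_{k_0}k)$. Up to isomorphism, there are only countably many such algebras and automorphisms. So $\Aut(X)$ is a countable union of algebraic families.

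In each family, the parameters of the elements of $\tG$ form a closed subset. Passing to its irreducible components, we see that $\tG$ is a countable union of algebraic families too. Each of them lies in one coset of $\tG^0$.
\end{proof}

The implication (a)$\Rightarrow$(b) is clear. Assume (b). We may suppose that $Y=X$ and, after shrinking, that all orbits are constructible. An orbit $O$ then contains a dense open subset of $\overline O$. By homogeneity, $O$ is open in $\overline O$.

Let $\tG$ be the group of all automorphisms of $X$ that preserve every $G$-invariant closed subset. It contains $G$. It has the same orbits as $G$, since it preserves $\overline O$ and $\overline O\setminus O$ for each $G$-orbit $O$. Put $H:=\tG^0$.

By Lemma~\ref{count}, each orbit $O$ is a union of at most countably many $H$-orbits. They are permuted transitively by $\tG$, and so have a common dimension. Since $k$ is uncountable, this dimension is $\dim O$. Each of these $H$-orbits thus contains a dense open subset of an irreducible component of $O$. Hence there are finitely many of them.

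By Lemma~\ref{quot}, after shrinking there is a $\tG$-equivariant smooth surjective morphism $\rho_1\colon X\to Z_1$ whose fibers are the $H$-orbits. The image $\Gamma$ of $\tG$ in $\Aut(Z_1)$ is at most countable, and its orbits are finite. As $k$ is uncountable, some point of $Z_1$ has trivial stabilizer in $\Gamma$. So $\Gamma$ is finite.

Replace $Z_1$ by an invariant affine open subset on which $\Gamma$ acts freely, and $X$ by its preimage. Then $Z_1\to Z_1/\Gamma$ is finite and \'etale. The composition $X\to Z_1/\Gamma$ is smooth and surjective, and its fibers are the $G$-orbits. This proves (a).

If $\ch k=0$, take for $\rho_1$ the morphism given by Theorem~\ref{main} for the pair $H\subseteq\tG$. This yields the last assertion.\quad$\square$

\subsection*{10. Proofs of Corollaries \ref{orb} and \ref{reg}}
Apply Theorem~\ref{main} to an orbit $Y$. Then $U=Y$, the variety $Z$ is a point, and $W$ is an abelian variety. A morphism from $Y$ to an abelian variety is constant on the unirational fibers of $\alpha$, and so factors through $\alpha$. Thus $\alpha$ is the Albanese morphism.

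Fix $w\in W$ and an exhaustive family $\{\varphi_t\}_{t\in T}$. The morphism $T\to W$, $t\mapsto\varphi_t(w)$, is surjective. By generic smoothness, it is \'etale on some nonempty locally closed subvariety $T'$ of $T$. The map $(t,y)\mapsto(t,\varphi_t(y))$ is an isomorphism $T'\times\alpha^{-1}(w)\to T'\times_WY$. Translating by $G$, we get such trivializations over all of $W$. This proves Corollary~\ref{orb}.

Under the assumptions of Corollary~\ref{reg}, the group $\Aut(X)^0$ has no open orbit, by Corollary~\ref{orb}. By (F1) and (F3), it has a nonconstant rational invariant. By Lemma~\ref{count}, an orbit of $\Aut(X)$ is a countable union of orbits of $\Aut(X)^0$. So it is not open if $k$ is uncountable.\quad$\square$

\subsection*{11. Proof of Theorem \ref{two}}
We may assume $n:=\dim X>0$. Put $G:=\Aut(X)$. The set $X_2$ lies in one $G$-orbit, which is therefore open. By Lemma~\ref{count} and the uncountability of $k$, the group $G^0$ also has an open orbit. The latter is $G$-invariant, so the two open orbits coincide. Replace $X$ by this orbit, keeping $G$. Then $X$ is smooth. Put $L:=R(K/k)$. If $L=k$, then $X$ is unirational by Lemma~\ref{unirat}. We exclude the other possibilities.

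Suppose $k\ne L\ne K$. Let $\Gamma$ be the closure of the image of $\Spec(K\otimes_LK)$ in $X\times X$. It is invariant under the diagonal action of $G$, and $\Gamma\ne X\times X$ because $L\ne k$. The image lies in $X_2\times X_2$. It is not contained in the diagonal, since $K$ is not algebraic over $L$. So $\Gamma$ contains a pair of distinct points of $X_2$, and hence all such pairs. This gives $\Gamma=X\times X$, a contradiction.

Suppose $L=K$, that is, $K$ has no ruling. Assume that a curve in $G^0$ degenerates at a point $c$. In the notation of Section~6 with $W=X$, the valuation $v:=v_c\circ\Phi^*$ is then nontrivial on $K$. So the residue field $\kappa_0$ of $v|_K$ has transcendence degree less than $n$ over $k$. On the other hand, the residue field $\kappa$ of $v$ is $k$-isomorphic to $K$. Hence $\kappa$ is not algebraic over $\kappa_0$.

Let $t$ be a local parameter at $c$. Since $k(t)$ is $v$-adically dense in $k(C)$, the field $K(t)$ is dense in $k(C\times X)$, and so has the same residue field $\kappa$. The ruled residue theorem \cite{Ohm83} says that for a valuation of $K(t)$, a nonalgebraic residue extension $\kappa/\kappa_0$ is a simple transcendental extension of a finite extension of $\kappa_0$. Thus $K\simeq\kappa$ has a ruling, a contradiction.

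So no curve in $G^0$ degenerates. By Proposition~\ref{abel}, $X$ is an abelian variety. The automorphisms of $X$ fixing a point $x\in X_2$ then form an at most countable group. The uncountable set $X_2\setminus\{x\}$ cannot lie in one of its orbits. This contradiction completes the proof.\quad$\square$

\subsection*{12. Proof of Theorem \ref{sharp}}
(i): We combine Jouanolou's device with Danielewski's fiber product argument; compare the stable structure theorem of \cite{Asa87}.

Embed $A$ in $\bP^n$, and consider the exact sequences on $\bP^n$
\begin{gather*}
0\to\cO(-1)\to\cO^{\oplus(n+1)}\to Q\to0,\\
0\to\Omega^1\to\cO(-1)^{\oplus(n+1)}\to\cO\to0.
\end{gather*}
The pairs consisting of a point of $\bP^n$ and a hyperplane not containing it form an affine variety $J$, which is a torsor over $\bP^n$ under $\Omega^1$. Let $Y$ be the fiber product over $\bP^n$ of $A$, $J$, and the total space of $\cO\oplus Q^{\oplus(n+1)}$. It is affine, and $\pi\colon Y\to A$ is a torsor under the restriction of $\Omega^1\oplus\cO\oplus Q^{\oplus(n+1)}$.

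Let $T\to A$ be a morphism from an affine variety. Both sequences split over $T$. So the pullback of this bundle is trivial of rank $r=(n+1)^2$. The pullback of the torsor is trivial as well. Thus
\begin{equation}\label{triv}
T\times_AY\simeq T\times\bA^r\quad\text{over }T.
\end{equation}

Put $X:=Y\times_AY$. It is smooth, irreducible and affine, and its fibers over $A$ are affine spaces. By \eqref{triv}, each of the two projections $X\to Y$ identifies $X$ with $Y\times\bA^r$. The two resulting actions of $\Ga^r$ generate a group that is transitive on each fiber of $X\to A$.

Let $B\subseteq A$ be an affine neighborhood of $0$, and put
\[
M:=\{(a,y,y')\in B\times Y\times Y\mid \pi(y')=\pi(y)+a\}.
\]
Apply \eqref{triv} to the two projections $M\to B\times Y$. We get two isomorphisms $M\to B\times Y\times\bA^r$, which send $(a,y,y')$ to points of the form $(a,y,*)$ and $(a,y',*)$ respectively. Comparing them gives an algebraic family $\{\varphi_a\}_{a\in B}$ in $\Aut(X)$ such that $\varphi_a$ covers translation by $a$. The family $\{\varphi_a\varphi_0^{-1}\}_{a\in B}$ has the same property and is unital. The sets $B$ cover $A$, so $\Aut(X)^0$ is transitive.

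A connected algebraic subgroup of $\Aut(X)$ is affine, because $X$ is. Its orbits are therefore unirational, and map to points of $A$.

\smallskip
(ii): We begin with an algebraic form of the conjugation method of Anosov and Katok \cite{AK70}. Fix a prime $\ell\ne\ch k$. Let the group $\mu_q$ of $q$th roots of unity act on $\bA^2$ by scalars. Enumerate $\bA^2\setminus\{0\}=\{x_0,x_1,\dots\}$. We construct automorphisms $h_n$ of $\bA^2$ fixing $0$ such that the groups $\Gamma_n:=h_n\mu_{\ell^n}h_n^{-1}$ increase and $x_n\in\Gamma_n(x_0)$.

Put $h_0=\id$. Given $h_n$, put $q=\ell^n$, $a=h_n^{-1}(x_0)$ and $b=h_n^{-1}(x_{n+1})$. If $b\in\mu_qa$, take $h_{n+1}=h_n$. Otherwise consider the group generated by ${\rm GL}_2$ and the map $(\xi_1,\xi_2)\mapsto(\xi_1,\xi_2+\xi_1^{q+1})$. It fixes $0$ and commutes with $\mu_q$. It is transitive on pairs of nonzero vectors lying in different $\mu_q$-orbits. Indeed, ${\rm GL}_2$ is transitive on bases. It takes a proportional pair to $((1,0),(\lambda,0))$ with $\lambda^q\ne1$, and the second map takes this pair to a basis. So the group contains $\psi$ with $\psi(a)=a$ and $\psi(\zeta a)=b$, where $\zeta$ generates $\mu_{\ell q}$. Take $h_{n+1}=h_n\psi$.

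The group $\Gamma:=\bigcup_n\Gamma_n$ is transitive on $\bA^2\setminus\{0\}$. Choose nonconstant polynomials $I_n\in k[\bA^2]^{\Gamma_n}$ of strictly increasing degrees. Enumerate $k=\{a_1,a_2,\dots\}$ without repetition, and put
\[
f(x,z):=\sum_{n\geqslant1}(z-a_1)\cdots(z-a_n)\,I_n(x),\qquad x\in\bA^2,\ z\in k.
\]
For every $z$ the sum is finite. For $m\geqslant2$, the polynomial $f(\,\cdot\,,a_m)$ has degree $\deg I_{m-1}$. Let $\Gamma$ act on $\bA^4=\bA^2\times\bA^1\times\bA^1$ by
\[
g\cdot(x,z,y):=\bigl(g(x),\,z,\,y+f(g(x),z)-f(x,z)\bigr).
\]
For $g\in\Gamma_m$, the terms with $n\geqslant m$ cancel, so $g$ acts by a polynomial automorphism. The orbits are the points with $x=0$ and the locally closed surfaces
\[
\{x\ne0,\ z=a_m,\ y=f(x,a_m)+c\},\qquad m\geqslant1,\ c\in k.
\]
Every invariant dense open subset contains such surfaces of arbitrarily large degree. They cannot all be fibers of one morphism, since the closures of the fibers of a morphism have bounded degree.\quad$\square$

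\end{document}
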